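\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{On the Horofunction Boundary of Sol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
We determine all the horofunctions of Sol, and prove that its horofunction
compactification is the $3$-sphere. The boundary is a pair of disks which
span the Hopf link and meet along an arc. More generally, we get a sphere
for every left-invariant Riemannian metric on every Sol-type group. The
proof rests on a formula for the distance whose error tends to $0$ at infinity.
\end{abstract}

\section{Introduction}

A proper geodesic space $M$ embeds, by $q \mapsto d(\cdot,q)$, in the space
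of continuous functions on $M$ modulo constants, with the topology of locally
uniform convergence. The closure $\overline M$ is Gromov's {\it horofunction
compactification\/} [{\bf G}]. The added points are the {\it horofunctions\/},
and those which are limits along geodesic rays are the {\it Busemann
functions\/}. For a Hadamard manifold, $\overline M$ is a closed ball and
every horofunction is a Busemann function. When the curvature changes sign
there is no general answer. The Heisenberg group is treated in [{\bf KN}]
and [{\bf LNS}].

Here we treat Sol, which is $\R^3$ with the metric
\begin{equation}
e^{-2z}dx^2+e^{2z}dy^2+dz^2.
\end{equation}
Its geodesics and cut locus are known [{\bf T1}], [{\bf CS}], [{\bf T2}].
So are several of its boundaries: the horizon [{\bf T1}], the ideal boundary
[{\bf K}], and the geometric boundary of [{\bf BSW}]. Ferragut [{\bf F}]
finds the visual boundary of a general horospherical product, and computes
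the distance up to a bounded error. Le Donne, Pallier, and Xie [{\bf LPX}]
show that any two left-invariant Riemannian distances on a Sol-type group
agree up to scale and a bounded error. A bounded error is too large to
identify the horofunctions, and as far as I know they have not been determined,
even for Sol. The closest result I know is that of Jones and Kelsey [{\bf JK}]
for the lamplighter group, where there is an exact distance formula [{\bf B}].

\begin{theorem}
\label{sol}
The map from Sol to the unit sphere in $\mathbb{C}^2$ given by
$$
(x,y,z) \mapsto \frac{1}{\sqrt{2\cosh 2z}}
\bigg(e^{-z}\,\frac{x+i}{x-i},\ e^{z}\,\frac{y+i}{y-i}\bigg)
$$
extends to a homeomorphism from $\overline{\rm Sol}$ onto $S^3$.
\end{theorem}

The proof works for every {\it horospherical product\/}
$M=X \times Y \times \R$, as defined in \S \ref{axioms}. This class contains
the Sol-type groups with all their left-invariant Riemannian metrics.
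It also contains the horospherical product of any two Hadamard manifolds whose
curvature has a negative upper bound. Such a space projects onto
$H^+=X \times \R$ and $H^-=Y \times \R$. For Sol, these are hyperbolic planes.

We write $p=(x_p,y_p,z_p)$, and we let $d^{\pm}(p,q)$ be the distance between
the projections of $p$ and $q$ to $H^{\pm}$. For $\xi \in X$ and $\eta \in Y$ define
\begin{equation}
\begin{aligned}
W^+(p,\xi)&=\inf_{m \in \R} \Big(d^+\big(p,(\xi,m)\big)-(z_p-m)\Big),\\
W^-(p,\eta)&=\inf_{m \in \R} \Big(d^-\big(p,(\eta,m)\big)-(m-z_p)\Big).
\end{aligned}
\end{equation}
So, $W^+(p,\xi)\geq 0$ is the extra length needed to move over to $\xi$ in the
course of a long descent. Also define
\begin{equation}
V^{\pm}(p,q)=\inf_{\xi} \big(W^{\pm}(p,\xi)+W^{\pm}(q,\xi)\big).
\end{equation}
The functions $W^\pm$ and $V^\pm$ only involve the geometry of $H^\pm$.

Let $\widehat X$ and $\widehat Y$ be the one-point compactifications.
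Their {\it join\/} $J$ is the quotient of
$\widehat X \times \widehat Y \times [-\infty,\infty]$ in which we forget $y$
when $z=-\infty$, and forget $x$ when $z=\infty$. It contains $M$ as a dense
open set. A star denotes a forgotten coordinate.

\begin{theorem}
\label{main}
For any horospherical product $M$, the identity map of $M$ extends to a
homeomorphism $J \to \overline M$. The points of $J-M$ correspond to the
following functions of $p$. Here $x \in X$, $y \in Y$, and $c \in \R$.
$$
\begin{array}{ll@{\hskip 28pt}ll}
(x,*,-\infty): & z_p+W^+(p,x), & (*,y,\infty): & -z_p+W^-(p,y),\\[3pt]
(x,\infty,c): & z_p+V^+(p,(x,c)), & (\infty,y,c): & -z_p+V^-(p,(y,c)),\\[3pt]
(\infty,*,-\infty): & -z_p, & (*,\infty,\infty): & z_p,\\[3pt]
(\infty,\infty,c): & -|z_p-c|. & &
\end{array}
$$
The Busemann functions are exactly those in the first row.
\end{theorem}

The map in Theorem \ref{sol} is the usual identification of the join of two
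circles with $S^3$. So, Theorem \ref{sol} is a special case of Theorem \ref{main}.

\begin{corollary}
\label{groups}
The horofunction compactification of an $n$-dimensional Sol-type group, with
any left-invariant Riemannian metric, is homeomorphic to $S^n$. Given two such
metrics, the identity map extends to a homeomorphism between the two
compactifications.
\end{corollary}

\noindent
{\bf Remarks:} \newline
(i) The boundary $J-M$ is the union of the images $B^+$ and $B^-$ of the sets
$\{y=\infty\}$ and $\{x=\infty\}$. These are cones on $\widehat X$ and
$\widehat Y$, and they meet along an arc. For Sol they are disks spanning the
two components of the Hopf link. The Busemann functions make up this link,
minus one point from each component. In particular, they are nowhere dense
in the boundary.
\newline
(ii) For Sol all the formulas are elementary, because
$$
W^+(p,\xi)=\log\big(1+e^{-2z_p}(x_p-\xi)^2\big), \hskip 12 pt
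W^-(p,\eta)=\log\big(1+e^{2z_p}(y_p-\eta)^2\big).
$$

Our strategy is to recover the distance in $M$ from the two projections.
In \S \ref{distproof} we obtain the following formula.

\begin{theorem}[Distance]
\label{dist}
In any horospherical product,
$$
d(p,q)=d^-(p,q)+V^+(p,q)+o(1) \hskip 20 pt {\it as} \hskip 8pt d^-(p,q) \to \infty.
$$
The same holds with the signs $+$ and $-$ interchanged in the superscripts.
\end{theorem}

When $d$ is large, so is one of $d^{\pm}$. The theorem therefore covers all
pairs of distant points. For example, in Sol the distance from the origin to
$(x,y,0)$, as $|y| \to \infty$, is
$$
2\log|y|+o(1)+
\begin{cases}
2\log(1+x^2/4) & \text{if } |x| \leq 2,\\
2\log|x| & \text{if } |x| \geq 2.
\end{cases}
$$
The reason for the theorem is that a geodesic which makes a long descent is
almost exactly vertical somewhere along the way. Above this place only its
projection to $H^+$ matters, and below it only its projection to $H^-$ matters.

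Here is the plan of the paper.
\begin{itemize}
\item In \S 2 we define horospherical products and give the examples.
\item In \S 3 we describe the shape of geodesics, and compute the distance
between points at very different heights.
\item In \S 4 we prove the Distance Theorem.
\item In \S 5 we deduce Theorem \ref{main} and Corollary \ref{groups}.
\end{itemize}

\section{Preliminaries}

\subsection{Horospherical Products}
\label{axioms}

Let $X$ and $Y$ be connected noncompact manifolds. Suppose that for each
$z \in \R$ we have complete Riemannian metrics $\|\cdot\|^+_z$ on $X$ and
$\|\cdot\|^-_z$ on $Y$, and a Riemannian metric $\|\cdot\|_z$ on $X \times Y$.
We only require these to be continuous in all variables. Adding $dz^2$, we get
metrics on
$$
H^+=X \times \R, \hskip 20 pt H^-=Y \times \R, \hskip 20 pt M=X \times Y \times \R.
$$
We call $M$ a {\it horospherical product\/} if there are constants $a>0$ and
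$K \geq 1$ such that the following properties hold.
\begin{enumerate}
\item {\bf Contraction:} For all $t \geq 0$,
$$\|u\|^+_{z+t} \leq Ke^{-at}\|u\|^+_z, \hskip 30 pt
\|v\|^-_{z-t} \leq Ke^{-at}\|v\|^-_z.$$
\item {\bf Comparison:}
$\max(\|u\|^+_z,\|v\|^-_z) \leq \|(u,v)\|_z \leq K(\|u\|^+_z+\|v\|^-_z)$.
\item {\bf Lifting:} A Lipschitz path in $H^{\pm}$ lifts to a path of the same
length in $M$, starting at any point which projects to its initial point.
\end{enumerate}

\noindent
{\bf Notation:} We call $z$ the {\it height\/}. We let $\delta_z^+$ and
$\delta_z^-$ be the distances on $X$ and $Y$ defined by $\|\cdot\|_z^{\pm}$.
A {\it geodesic\/} is always length minimizing. The letter $C$ denotes a
constant which depends only on $a$ and $K$, and which may change from line to line.
\medskip

A path of length $r$ which starts at $p$ moves at most $Kr$ with respect to
$\delta^+_{z_p+r}$ and $\delta^-_{z_p-r}$. Hence $M$ and $H^{\pm}$ are proper,
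and in each of them any two points are joined by a geodesic.

We will often use two simple observations. First, the definition is unchanged
if we swap $X$ with $Y$ and replace $z$ by $-z$. So, every statement has a
{\it mirror image\/}. Second, we do not use the noncompactness of $X$ and $Y$
until \S 5. So, what we prove about $M$ before then also applies to $H^+$
(let $Y$ be a point) and to $H^-$ (let $X$ be a point).

\subsection{Examples}
\label{examples}

{\bf Sol-type Groups:} As in [{\bf LPX}], these are the groups
$G=(N^+ \times N^-) \rtimes \R$, where $N^{\pm}$ are nontrivial simply connected
nilpotent Lie groups. The action of $\R$ is generated by a derivation whose
eigenvalues have positive real part on $\mathfrak n^+$ and negative real part
on $\mathfrak n^-$. Examples include Sol and the spaces ${\rm Sol}(p,q)$ of [{\bf BSW}].

Give $G$ any left-invariant Riemannian metric. Let $Z$ be a unit vector
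orthogonal to $\mathfrak n=\mathfrak n^+ \oplus \mathfrak n^-$. If we choose the
sign correctly, ${\rm ad}\,Z$ acts on $\mathfrak n$ as a positive multiple of the given
derivation plus an inner derivation. Inner derivations preserve
$\mathfrak n^{\pm}$ and act trivially on the quotients of the lower central
series. So, the eigenvalues of ${\rm ad}\,Z$ obey the same sign conditions.
We set $X=N^+$ and $Y=N^-$, and we use the coordinates
\begin{equation}
\label{coords}
(x,y,z) \mapsto xy\exp(zZ).
\end{equation}
Let $H^{\pm}=G/N^{\mp}$, with the quotient metric. Then $\|u\|_z^+$ is the norm
of $e^{-z\,{\rm ad}\,Z}(x^{-1}u)$ in $\mathfrak n/\mathfrak n^-$, and similarly for
$\|v\|_z^-$. Contraction follows from the signs of the eigenvalues. Comparison
follows from the definition of a quotient norm and the equivalence of norms on
$\mathfrak n$. Lifting holds because $G \to H^{\pm}$ is a homomorphism and a
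Riemannian submersion. We do not need $\mathfrak n^+$ and $\mathfrak n^-$ to be orthogonal.
\medskip

\noindent
{\bf Hadamard Manifolds:} Let $H^{\pm}$ be Hadamard manifolds of dimension at
least $2$ and curvature at most $-a^2$. Choose a Busemann function $b^{\pm}$ on
each, and set $z=\mp b^{\pm}$. The gradient flows identify $H^+$ and $H^-$ with
$X \times \R$ and $Y \times \R$, where $X$ and $Y$ are horospheres. Contraction
is the standard estimate for stable Jacobi fields [{\bf HI}]. Let $\|\cdot\|_z$
be the product metric. Then Comparison is clear, and we lift a path by keeping
the missing coordinate constant. The metric which $M$ inherits from
$H^+ \times H^-$ has $2dz^2$ in place of $dz^2$. It also fits the definition,
after we rescale $z$.

\subsection{Waste}

The {\it waste\/} of a path from $p$ to $q$ is its length minus $|z_p-z_q|$.
If we cut a path into pieces, its waste is at least the sum of the wastes of the pieces.

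Suppose $z_p \geq z_q$ and the waste is at most $w$. Parametrize the path by
arc length $s$, starting at $p$. If the length is $\ell$, then
$z(s) \leq z_q+\ell-s$. Hence
\begin{equation}
\label{below}
z(s) \leq z_p+w-s.
\end{equation}

\begin{lemma}[Drift]
If a path from $p$ to $q$ has waste at most $w$, and $z_p \geq z_q$, then
$$
\delta^+_{z_p+w}(x_p,x_q) \leq K\sqrt{w/a}, \hskip 30 pt
\delta^-_{z_q-w}(y_p,y_q) \leq K\sqrt{w/a}.
$$
\end{lemma}

\startproof
The horizontal speed $\sigma$ satisfies $\sigma^2=1-(z')^2 \leq 2(1+z')$.
Hence $\int \sigma^2ds \leq 2w$. By Equation \ref{below} and Contraction,
$\|x'(s)\|^+_{z_p+w} \leq Ke^{-as}\sigma(s)$. Integrating and using the
Cauchy-Schwarz inequality, we get the first bound. The second is its mirror image.
\endproof

\section{The Shape of Geodesics}

\subsection{The Three Arc Lemma}

Our first lemma is a version of the known coarse description of the geodesics.
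See [{\bf EFW}], [{\bf F}], and [{\bf LPX}]. We include a proof which works
in our setting.

\begin{lemma}[Three Arc]
There is a constant $C_0=C_0(a,K)$ with the following property. Let $\gamma$ be a
geodesic from $p$ to $q$, with $z_p \geq z_q$. Cut $\gamma$ into three arcs, possibly
trivial, at a point of maximum height $A$ and a point of minimum height $B$.
\begin{enumerate}
\item Each of the three arcs has waste at most $C_0$.
\item If $z_p-z_q>C_0$, then $\gamma$ reaches the highest point first.
\item $\delta_A^+(x_p,x_q) \leq C_0$ and $\delta_B^-(y_p,y_q) \leq C_0$.
\end{enumerate}
\end{lemma}

\startproof
Define $E$ by the equation
$$d(p,q)=2(A-B)-(z_p-z_q)+E.$$
If the highest point comes first, $E$ is the total waste of the three arcs.
Otherwise $E$ is this total plus $2(z_p-z_q)$.

Parametrize each arc by arc length from its upper end. By Equation \ref{below},
we have $A-z(s) \geq \max(0,s-E)$. Contraction now gives
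\begin{equation}
\label{rough}
\delta_A^+(x_p,x_q) \leq K\int_{\gamma} e^{-a(A-z)}ds \leq 3K(E+1/a).
\end{equation}
The same bound holds for $\delta_B^-(y_p,y_q)$. So, it is enough to bound $E$.

Fix $t>0$ and consider the following path. Go up from $p$ to height $A+t$, move
horizontally from $x_p$ to $x_q$, go down to height $B-t$, move horizontally from
$y_p$ to $y_q$, and go up to $q$. This path is no shorter than $\gamma$. By
Equation \ref{rough}, Contraction, and Comparison,
$$E \leq 4t+6K^3e^{-at}(E+1/a).$$
If we choose $t$ so that $6K^3e^{-at}=1/2$, we get $E \leq 8t+1/a$.
\endproof

\subsection{The Vertical Lemma}

Now we turn the bounded waste into small waste.

\begin{lemma}[Vertical]
For each $\epsilon>0$ there is some $T$ with the following property. Let
$I \subset [z_q,z_p]$ be an interval of length $T$. Then any geodesic from $p$
to $q$ has a point, of some height $h \in I$, which is within $\epsilon$ of
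$(x_q,y_p,h)$.
\end{lemma}

\startproof
Let $k>C_0$ be an integer and set $T=2k^2$. By the Three Arc Lemma, the middle
arc descends from height $A \geq z_p$ to height $B \leq z_q$. For
$i=0,\ldots,2k$, let $r_i$ be the first point of this arc at height
$\max I-ik$. For some odd $i$, the piece from $r_{i-1}$ to $r_{i+1}$ has waste
at most $w=C_0/k$. Let $r=r_i$ and $h=z_r$.

By the Drift Lemma, $\delta^+_{h+w}(x_r,x_{r_{i+1}}) \leq C\sqrt w$. After
$r_{i+1}$, the geodesic consists of two arcs which have waste at most $C_0$ and
endpoints of height at most $h-k$. By Equation \ref{below}, this part of the
geodesic has height at most $h-k+C_0$. Applying Statement 3 of the Three Arc Lemma
to this part, and then Contraction, we get
$\delta^+_{h+w}(x_{r_{i+1}},x_q) \leq Ce^{-ak}$. Hence
$$\delta^+_{h+w}(x_r,x_q) \leq C(\sqrt w+e^{-ak}).$$
The mirror argument gives the same bound for $\delta^-_{h-w}(y_r,y_p)$.
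Starting at $r$, we go up by $w$, across to $x_q$, down by $2w$, across to $y_p$,
and up by $w$. This path ends at $(x_q,y_p,h)$, and its length is less than
$\epsilon$ when $k$ is large.
\endproof

\subsection{Long Descents}

\begin{lemma}[Descent]
Uniformly as $z_p-z_q \to \infty$, we have
$$d(p,q)=z_p-z_q+W^+(p,x_q)+W^-(q,y_p)+o(1).$$
\end{lemma}

\startproof
Let $\epsilon$ and $T$ be as in the Vertical Lemma, and suppose that
$z_p-z_q \geq 2T$. Let $L(h)=(x_q,y_p,h)$.

A geodesic from $p$ to $q$ passes within $\epsilon$ of some $L(h)$. The
projections do not increase distance, so
\begin{align*}
d(p,q)+2\epsilon &\geq d^+(p,L(h))+d^-(q,L(h))\\
&\geq (z_p-h)+W^+(p,x_q)+(h-z_q)+W^-(q,y_p).
\end{align*}
This is the lower bound.

The quantity $d^+(p,(x_q,m))+m$ is nondecreasing in $m$. So, we can choose
$m \leq z_p-T$ such that
$$d^+(p,(x_q,m)) \leq z_p-m+W^+(p,x_q)+\epsilon.$$
Lift the corresponding geodesic of $H^+$ to a path of the same length which
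starts at $p$. The lift is a geodesic of $M$, and its endpoint has first
coordinate $x_q$. By the Vertical Lemma it has a point, of some height
$h \in [z_p-T,z_p]$, within $\epsilon$ of $L(h)$. The part of the lift after this
point has length at least $h-m$. Hence
$$d(p,L(h)) \leq z_p-h+W^+(p,x_q)+2\epsilon.$$
The mirror argument gives some $h' \leq z_q+T \leq h$ such that
$$d(q,L(h')) \leq h'-z_q+W^-(q,y_p)+2\epsilon.$$
Since $d(L(h),L(h'))=h-h'$, the upper bound follows.
\endproof

We can apply the Descent Lemma to each of $M$, $H^+$, and $H^-$. Comparing the
results, we find that, uniformly as $z_p-z_q \to \infty$,
\begin{align}
d(p,q)&=d^-(p,q)+W^+(p,x_q)+o(1), \label{descent1}\\
d(p,q)&=d^-(p,q)+d^+(p,q)-(z_p-z_q)+o(1). \label{descent2}
\end{align}

\section{The Distance Formula}

\subsection{Arches}

In this section and the next, we work in $H^+$. Define
$$D(p,q)=d^+(p,q)+z_p+z_q.$$
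Crossing from $x_p$ to $x_q$ at height $m$, we see that
\begin{equation}
\label{upper}
D(p,q) \leq 2m+\delta_m^+(x_p,x_q), \hskip 30 pt m \geq \max(z_p,z_q).
\end{equation}
Let $A$ be the maximum height of a geodesic from $p$ to $q$. Equation \ref{upper}
and the Three Arc Lemma give
\begin{equation}
\label{top}
2\max(z_p,z_q) \leq 2A \leq D(p,q) \leq 2A+C_0.
\end{equation}
So, $D/2$ is roughly the height of the arch from $p$ to $q$. By the Three Arc
Lemma and Contraction,
\begin{equation}
\label{lower}
\delta_m^+(x_p,x_q) \leq Ce^{-a(m-D(p,q)/2)}, \hskip 30 pt m > D(p,q)/2.
\end{equation}
Equations \ref{upper} and \ref{lower} imply that, for any third point $u$,
\begin{equation}
\label{ultra}
D(p,q) \leq \max\big(D(p,u),D(u,q)\big)+C.
\end{equation}

The function $D$ does not increase when we move either point straight down.
Taking monotone limits, we extend $D$ to the points $(\xi,-\infty)$, and we write
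such a point simply as $\xi$. Equations \ref{upper}, \ref{lower}, and \ref{ultra}
persist. By Equation \ref{lower}, we have $D(\xi,\xi')>-\infty$ when
$\xi \neq \xi'$. Also,
\begin{equation}
\label{WD}
W^+(p,\xi)=D(p,\xi)-2z_p.
\end{equation}

\begin{lemma}[Arch]
For each $\epsilon>0$ there is some $R$ such that, for all $p,p',q$ in
$X \times [-\infty,\infty)$,
$$D(p,q)>D(p,p')+R \hskip 15 pt \Longrightarrow \hskip 15 pt
|D(p',q)-D(p,q)| \leq 2\epsilon.$$
\end{lemma}

\startproof
By taking limits, it suffices to treat points of finite height. Let $T$ be as in
the Vertical Lemma. Let $u$ be a highest point on a geodesic from $p$ to $q$.
By Equation \ref{top}, the difference $(z_u-T)-D(p,p')/2$ is as large as we
like when $R$ is large. In particular, $z_u-T$ exceeds $z_p$ and $z_{p'}$.

Apply the Vertical Lemma to the part of the geodesic between $u$ and $p$. We get a
point $r$, of height $h \geq z_u-T$, within $\epsilon$ of $(x_p,h)$. When $R$ is
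large, Equation \ref{lower} shows that $r$ is within $2\epsilon$ of $(x_{p'},h)$.
Therefore
$$D(p',q) \leq h+2\epsilon+d^+(r,q)+z_q \leq D(p,q)+2\epsilon.$$
When $R$ is large, Equation \ref{ultra} gives $D(p',q) \geq D(p,q)-C$. So, after
increasing $R$, we can repeat the argument with $p$ and $p'$ interchanged.
\endproof

\subsection{The Correction Term}

\begin{lemma}
\label{far}
Uniformly as $d^+(p,q) \to \infty$, we have
$$V^+(p,q)=d^+(p,q)-|z_p-z_q|+o(1).$$
\end{lemma}

\startproof
Assume $z_p \geq z_q$. By Equation \ref{WD}, the claim is that
\begin{equation}
\label{sum}
\inf_{\xi}\big(D(p,\xi)+D(q,\xi)\big)=D(p,q)+2z_q+o(1).
\end{equation}
For $\xi=x_q$, the sum on the left is at most $D(p,q)+2z_q$. Consider any $\xi$
for which the sum obeys this bound. By Equation \ref{ultra}, the larger term is
at least $D(p,q)-C$. Hence the smaller term is at most $2z_q+C$. But
$$D(p,q)-2z_q \geq d^+(p,q) \to \infty.$$
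So, by the Arch Lemma, the larger term is $D(p,q)+o(1)$. The smaller term is at
least $2z_q$, because $W^+ \geq 0$. This proves Equation \ref{sum}.
\endproof

\subsection{Proof of the Distance Theorem}
\label{distproof}

The two statements are mirror images, so we prove the first. It suffices to
consider a sequence of pairs $(p,q)$ such that $d^-(p,q) \to \infty$ and
$z_p \geq z_q$. Passing to a subsequence, we are in one of two cases.
\medskip

\noindent
{\bf Case 1:} Suppose $z_p-z_q \to \infty$. Then $d^+(p,q) \to \infty$ too.
The result follows from Equation \ref{descent2} and Lemma \ref{far}.
\medskip

\noindent
{\bf Case 2:} Suppose $z_p-z_q$ is bounded. Let $B$ be the minimum height of a
geodesic from $p$ to $q$ in $M$, or of a geodesic between their projections
in $H^-$. In either case the Three Arc Lemma gives $\delta_B^-(y_p,y_q) \leq C_0$, and so
$$d^-(p,q) \leq z_p+z_q-2B+C_0.$$
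Hence $z_p-B$ and $z_q-B$ tend to $\infty$. By Equation \ref{descent1}, uniformly
over the points $u \in M$ of height $B$,
\begin{equation}
\label{split}
d(p,u)+d(q,u)=d^-(p,u)+d^-(q,u)+W^+(p,x_u)+W^+(q,x_u)+o(1).
\end{equation}

First let $u$ be a lowest point of the geodesic in $M$. The left side of
Equation \ref{split} is then $d(p,q)$, and we get
$$d(p,q) \geq d^-(p,q)+V^+(p,q)+o(1).$$
Now let $(y,B)$ be a lowest point of the geodesic in $H^-$. Let $u=(\xi,y,B)$,
where $\xi \in X$ is arbitrary. Equation \ref{split} gives
$$d(p,q) \leq d^-(p,q)+W^+(p,\xi)+W^+(q,\xi)+o(1).$$
Taking the infimum over $\xi$ finishes the proof.
\endproof

\section{The Compactification}

\subsection{Computing the Limits}

Let $q_n=(x_n,y_n,z_n)$ be a sequence in $M$. The symbol $c_n$ will denote a
number which does not depend on $p$, and which may change from line to line.

If $x_n \to \infty$ or $z_n \to \infty$, then $D(p,q_n) \to \infty$ for each $p$.
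This follows from Equations \ref{top} and \ref{lower} and the completeness of
$\delta_m^+$. The Arch Lemma then gives
\begin{equation}
\label{high}
D(p,q_n)=c_n+o(1).
\end{equation}
The mirror statement is that, if $y_n \to \infty$ or $z_n \to -\infty$, then
\begin{equation}
\label{low}
d^-(p,q_n)=z_p+c_n+o(1).
\end{equation}

\begin{lemma}
\label{limits}
If $q_n$ converges to a point of $J-M$, then $d(\cdot,q_n)$ converges, modulo
constants, to the function listed in Theorem \ref{main}.
\end{lemma}

\startproof
The functions are $1$-Lipschitz, so pointwise convergence suffices. By mirror
symmetry, we can assume that the limit point is in $B^+$. Then $y_n \to \infty$
or $z_n \to -\infty$. In either case $d^-(p,q_n) \to \infty$. By the Distance
Theorem and Equation \ref{low},
\begin{equation}
\label{master}
d(p,q_n)=z_p+V^+(p,q_n)+c_n+o(1).
\end{equation}
The function $V^+$ is $2$-Lipschitz in each variable, with respect to $d^+$.
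So, Equation \ref{master} settles the case when the limit is $(x,\infty,c)$ with
$x \in X$ and $c \in \R$.

In the remaining cases $d^+(p,q_n) \to \infty$. By Lemma \ref{far},
Equation \ref{master} becomes
\begin{equation}
\label{master2}
d(p,q_n)=D(p,q_n)-|z_p-z_n|+c_n+o(1).
\end{equation}
Suppose that the limit is $(x,*,-\infty)$ with $x \in X$. By Equation \ref{upper},
we have $D(q_n,x) \to -\infty$. The Arch Lemma gives
$$D(p,q_n) \to D(p,x)=2z_p+W^+(p,x).$$
Since $|z_p-z_n|=z_p-z_n$ for large $n$, the limiting function is $z_p+W^+(p,x)$.

Otherwise $x_n \to \infty$ or $z_n \to \infty$. Equations \ref{high} and
\ref{master2} now give
$$d(p,q_n)=-|z_p-z_n|+c_n+o(1).$$
The limiting function is $-z_p$, $-|z_p-c|$, or $z_p$, according as $z_n$ tends
to $-\infty$, $c$, or $\infty$.
\endproof

\subsection{Telling the Limits Apart}

\begin{lemma}
\label{distinct}
No two of the functions listed in Theorem \ref{main} differ by a constant.
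\end{lemma}

\startproof
The functions $-|z_p-c|$ and $\pm z_p$ are clearly distinct modulo constants, and
they depend on neither $x_p$ nor $y_p$. The functions involving $W^+$ and $V^+$
do not depend on $y_p$, but they tend to $\infty$ when $x_p \to \infty$ at a fixed
height. This follows from Equation \ref{lower} and Lemma \ref{far}. The mirror
statement holds for $W^-$ and $V^-$. So, we only have to compare the functions
involving $W^+$ and $V^+$ with each other.

We regard such a function $f$ as a function on $H^+$, and define its {\it trace\/}
$$\psi(\xi)=\lim_{m \to -\infty}\big(f(\xi,m)-m\big), \hskip 30 pt \xi \in X.$$
If $f=z_p+W^+(p,x)$, then $\psi(x)=0$. For $\xi \neq x$ we have $\psi(\xi)=\infty$,
by Equation \ref{WD} and the fact that $D(\xi,x)>-\infty$.

If $f=z_p+V^+(p,q)$, with $q \in H^+$, we claim that $\psi(\xi)=W^+(q,\xi)$.
Choose $\xi_m \in X$ so that
$$V^+((\xi,m),q)=W^+((\xi,m),\xi_m)+W^+(q,\xi_m)+o(1).$$
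The left side is at most $W^+(q,\xi)$. So, the first term on the right is
bounded, and Equation \ref{WD} gives $D(\xi,\xi_m) \to -\infty$. By the Arch
Lemma, $W^+(q,\xi_m) \to W^+(q,\xi)$. This proves the claim. In particular,
this trace is finite everywhere.

Finally, suppose that $W^+(q,\cdot)-W^+(q',\cdot)$ is constant. By the Drift
Lemma, the nonnegative function $W^+(q,\cdot)$ vanishes at $x_q$ and nowhere
else. Hence $x_q=x_{q'}$, and the constant is $0$. As $\xi \to \infty$, the Arch
Lemma gives $D(q,\xi)-D(q',\xi) \to 0$. So, by Equation \ref{WD}, the constant
is also $2(z_{q'}-z_q)$. Hence $q=q'$.
\endproof

\subsection{The End of the Proof}

Let $\Phi:J \to \overline M$ be the identity on $M$, and let it be given on $J-M$
by the list in Theorem \ref{main}. By Lemma \ref{limits}, we have
$\Phi(q_n) \to \Phi(j)$ whenever a sequence $q_n \in M$ converges to $j \in J$.
Both spaces are metrizable and $M$ is dense in $J$, so a diagonal argument shows
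that $\Phi$ is continuous. Its image is compact and contains $M$, so $\Phi$ is
onto. Each listed function is independent of $x_p$ or of $y_p$, and hence is not a
distance function plus a constant. Together with Lemma \ref{distinct}, this
shows that $\Phi$ is injective. Hence $\Phi$ is a homeomorphism.

It remains to find the Busemann functions. The vertical rays are geodesics, and
they converge to the points $(x,*,-\infty)$ and $(*,y,\infty)$ with $x \in X$ and
$y \in Y$. Conversely, let $\gamma=(x,y,z)$ be any geodesic ray. Cut $\gamma[0,n]$
as in the Three Arc Lemma, and pass to a subsequence on which both cut times
converge in $[0,\infty]$. We get some $t_0$ such that $\gamma[s,t]$ has waste at
most $C_0$ whenever $t_0 \leq s \leq t$. So, $z(t)$ tends to $-\infty$ or to $\infty$.
By mirror symmetry we can assume the former. The Drift Lemma gives
$$\delta^+_{z(s)+C_0}(x(s),x(t)) \leq C$$
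for each $s \geq t_0$ and all large $t$. By Contraction, $x(t)$ is Cauchy with
respect to $\delta_0^+$. Hence $\gamma$ converges to a point $(\xi,*,-\infty)$ with
$\xi \in X$. This proves Theorem \ref{main}.
\endproof

\subsection{Changing the Metric}

Now we prove Corollary \ref{groups}, using the notation of \S \ref{examples}.
The groups $N^{\pm}$ are diffeomorphic to Euclidean spaces, whose dimensions add up
to $n-1$. So, $J$ is a join of two spheres, and is homeomorphic to $S^n$.

The way $G$ sits inside $J$ depends on the metric only through the vector $Z$ in
Equation \ref{coords}. A second metric gives a vector
$Z' \in \lambda Z+\mathfrak n$, with $\lambda>0$. The map ${\rm ad}\,Z$ is
invertible on each quotient of the lower central series of $\mathfrak n$. Solving
on one quotient at a time, we find $g=g_+g_-$, with $g_{\pm} \in N^{\pm}$, such
that $Z'=\lambda\,{\rm Ad}(g)Z$. Let $\phi_z$ be conjugation by $\exp(zZ)$. The two
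systems of coordinates are related by
$$z=\lambda z', \hskip 20 pt x=x'g_+\phi_z(g_+)^{-1}, \hskip 20 pt
y=y'g_-\phi_z(g_-)^{-1}.$$
As $z \to -\infty$, the element $\phi_z(g_+)$ tends to the identity. So, the
formula for $x$ extends continuously to $\widehat X \times [-\infty,\infty)$.
Likewise, the formula for $y$ extends continuously to
$\widehat Y \times (-\infty,\infty]$. Hence the change of coordinates extends to a
continuous map of the join. So does its inverse. This completes the proof.
\endproof

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[{\bf B}] D. Bertacchi, {\it Random walks on Diestel-Leader graphs\/},
Abh. Math. Sem. Univ. Hamburg {\bf 71} (2001), 205--224.

[{\bf BSW}] S. Brofferio, M. Salvatori, and W. Woess, {\it Brownian motion and
harmonic functions on ${\rm Sol}(p,q)$\/}, arXiv:1105.4430 (2011).

[{\bf CS}] M. P. Coiculescu and R. E. Schwartz, {\it The spheres of Sol\/},
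Geom. Topol. {\bf 26} (2022), 2103--2134.

[{\bf EFW}] A. Eskin, D. Fisher, and K. Whyte, {\it Coarse differentiation of
quasi-isometries I: spaces not quasi-isometric to Cayley graphs\/},
Ann. of Math. {\bf 176} (2012), 221--260.

[{\bf F}] T. Ferragut, {\it Geodesics and visual boundary of horospherical
products\/}, Ann. Fac. Sci. Toulouse Math. {\bf 35} (2026), 351--406.

[{\bf G}] M. Gromov, {\it Hyperbolic manifolds, groups and actions\/}, in Riemann
Surfaces and Related Topics, Ann. of Math. Studies {\bf 97} (1981), 183--213.

[{\bf HI}] E. Heintze and H.-C. Im Hof, {\it Geometry of horospheres\/},
J. Differential Geom. {\bf 12} (1977), 481--491.

[{\bf JK}] K. Jones and G. A. Kelsey, {\it The horofunction boundary of the
lamplighter group $L_2$ with the Diestel-Leader metric\/}, in Topological Methods
in Group Theory, London Math. Soc. Lecture Note Series {\bf 451} (2018).

[{\bf K}] S. Kim, {\it The ideal boundary of the Sol group\/},
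J. Math. Kyoto Univ. {\bf 45} (2005), 257--263.

[{\bf KN}] T. Klein and A. Nicas, {\it The horofunction boundary of the Heisenberg
group: the Carnot-Carath\'eodory metric\/}, Conform. Geom. Dyn. {\bf 14} (2010), 269--295.

[{\bf LNS}] E. Le Donne, S. Nicolussi Golo, and A. Sambusetti, {\it Asymptotic
behavior of the Riemannian Heisenberg group and its horoboundary\/},
Ann. Mat. Pura Appl. {\bf 196} (2017), 1251--1272.

[{\bf LPX}] E. Le Donne, G. Pallier, and X. Xie, {\it Rough similarity of
left-invariant Riemannian metrics on some Lie groups\/}, arXiv:2208.06510 (2022).

[{\bf T1}] M. Troyanov, {\it L'horizon de SOL\/}, Exposition. Math. {\bf 16} (1998), 441--479.

[{\bf T2}] M. Troyanov, {\it The choreography of geodesics in SOL\/}, arXiv:2601.03726 (2026).

\endgroup

\end{document}
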